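\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\Cab}{\overline{\mathscr{C}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\numberwithin{equation}{section}

\title{A short proof of logarithmic stability for the\\ Gel'fand-Calder\'on problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

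\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Abstract}
We give a short proof of Bl{\aa}sten's theorem that the Cauchy data of the planar Schr\"odinger equation determine a potential in $H^{s,(2,1)}(\Omega)$, $0<s<\frac12$, with logarithmic stability. We measure the oscillating potential by its norm as a bilinear form on $H^1(\Omega)$. By Young's inequality this norm is small for all linear parts of the phase outside a set of bounded measure, and that observation replaces the Carleman estimates of earlier proofs. The argument needs only $H^s$ potentials, gives the estimate in $L^2$, and raises the exponent of the logarithm from $s/4$ to $s$.

\subsection{History and related work}
The problem is to find the potential $q$ in a domain $\Omega$ from the Cauchy data
\[
C_q=\{(u_{|\partial\Omega},\partial_\nu u_{|\partial\Omega}) \mid \Delta u+qu=0\}.
\]
Sylvester and Uhlmann \cite{SU} solved it for smooth potentials in dimensions three and higher, and Alessandrini \cite{Ale} made their argument quantitative. Mandache \cite{Man} showed that a logarithmic modulus of continuity is unavoidable. In the plane, Nachman \cite{Nac} treated potentials that come from a conductivity. General potentials became accessible when Bukhgeim \cite{Buk} introduced solutions with a quadratic phase.

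Novikov and Santacesaria \cite{NS} used those solutions to prove stability for $C^2$ potentials. Bl{\aa}sten's thesis \cite{Bla} reached arbitrarily low positive smoothness, by means of Carleman estimates in Lorentz-Sobolev spaces and complex interpolation. Uniqueness without smoothness was proved for $L^p$ potentials with $p>2$ by Imanuvilov and Yamamoto \cite{IY}, with $p>4/3$ by Bl{\aa}sten, Tzou and Wang \cite{BTW}, and recently with $p>1$ by C\^arstea and Wang \cite{CW} and, independently, Feizmohammadi \cite{Fei}. These are qualitative theorems.

The closest work to ours, and the simplest earlier proof of the stability theorem that we know, is that of Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY}. It is written for $H^s$ potentials in smooth domains and gives the exponent $s/2$. It first proves $L^2$ and $L^\infty$ decay estimates for a conjugated Cauchy operator, by cutting out the critical point of the phase, integrating by parts and estimating the resulting boundary integrals. It then modifies the first term of the Neumann series and treats its contribution separately by stationary phase. None of these steps occurs below. We need no decay estimate for the conjugated Cauchy operator, and one inequality handles all the error terms.

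Several of our ingredients are borrowed. The solutions and their integral equation are Bukhgeim's, and the final balancing of an exponential against a power is Alessandrini's. Astala, Faraco and Rogers \cite{AFR} estimated Bukhgeim's oscillating factors in negative Sobolev norms. Gaining smallness by averaging over the parameter of the solutions is an idea of Haberman and Tataru \cite{HT}. Averages over the critical point of the quadratic phase appear in \cite{BIY,BTW,Tej,CW}. The form norm of a potential is a standard object, see \cite{MV}. What we add is the way these are combined: we construct solutions only for most values of the parameter, and show that the other values can be discarded.

\subsection{The main result and sketch of the proof}
Let $d=d(C_{q_1},C_{q_2})$ be the distance between the Cauchy data used in \cite{Bla,BIY}. It is recalled in definition \ref{dDef}. The main theorem of \cite{Bla} is the following.

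\begin{theorem*}
Let $\Omega\subset\C$ be a bounded Lipschitz domain, $M>0$ and $0<s<\frac12$. There is $C=C(\Omega,M,s)$ such that potentials with $\norm{q_j}_{H^{s,(2,1)}(\Omega)}\le M$ satisfy
\begin{equation}\label{original}
\norm{q_1-q_2}_{L^{(2,\infty)}(\Omega)}\le C\big(\ln d^{-1}\big)^{-s/4}.
\end{equation}
\end{theorem*}

The right-hand side is meaningful for $d<1$, and is read as zero when $d=0$. We will deduce \eqref{original} from an inequality that involves no smoothness. If $q_1,q_2$ lie in a ball of $L^2(\Omega)$ and $Q=q_1-q_2$ is extended by zero, then
\begin{equation}\label{introMain}
\norm{Q}_2\le e^{K\lambda}d+2\norm{\widehat Q}_{L^2(\abs{\xi}>\lambda)}\qquad\text{for all }\lambda\ge1.
\end{equation}

Here is the idea. For $\tau>0$ and $k\in\R^2$ put
\begin{equation}\label{phase}
\psi(x)=\tau x_1x_2-k\cdot x,\qquad F(k)=\frac1{2\pi}\int_\Omega e^{i\psi}Q\,dx .
\end{equation}
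Since $F$ is the Fourier transform of $e^{i\tau x_1x_2}Q$, we have $\norm F_2=\norm Q_2$ for every $\tau$. Write $[V]$ for the norm of the form $(f,g)\mapsto\int Vfg$ on $H^1(\Omega)$. There are three steps.
\begin{enumerate}
\item If $[e^{i\psi}q_1]$ and $[e^{i\psi}q_2]$ are small, Bukhgeim's solutions exist. The data then control $F(k)$ up to an error that is quadratic in form norms.
\item These norms are bounded in $L^3(dk)$, uniformly in $\tau$. So they are small outside a set $B$ of bounded measure, and off $B$ the quadratic error is a small fraction of $\norm Q_2$ in $L^2(dk)$.
\item The factor $e^{i\tau x_1x_2}$ spreads $F$ over a disc of radius comparable to $\tau$. Hence little of its $L^2$ norm lies in $B$ or far outside that disc.
\end{enumerate}

\section{Function spaces}

\subsection{Sobolev and Lorentz spaces}\label{spaces}
Throughout, $\Omega\subset\R^2=\C$ is a bounded Lipschitz domain and $z=x_1+ix_2$. Functions are complex valued, and functions in $L^2(\Omega)$ are extended by zero. We use the unitary Fourier transform $\F f(\xi)=\widehat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f(x)\,dx$, and we abbreviate $H^1=H^1(\Omega)=W^{1,2}(\Omega)$. A constant $C$ without subscripts depends only on $\Omega$ and may change from line to line.

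The space $H^s(\Omega)$ consists of the restrictions to $\Omega$ of those $g$ for which $(1-\Delta)^{s/2}g\in L^2(\R^2)$, and it carries the quotient norm. Replacing $L^2$ by the Lorentz space $L^{(2,1)}$ gives $H^{s,(2,1)}(\Omega)$. We use three textbook facts.
\begin{itemize}
\item[(a)] There is a bounded extension operator $H^1\to H^1(\R^2)$ \cite[ch.~VI]{Ste}. In particular $H^1\hookrightarrow L^4(\Omega)$.
\item[(b)] If $0<s<\frac12$, extension by zero is bounded from $H^s(\Omega)$ to $H^s(\R^2)$ \cite[corollary 1.4.4.5]{Gri}.
\item[(c)] We have $L^{(2,1)}\hookrightarrow L^2\hookrightarrow L^{(2,\infty)}$ \cite[section 1.4]{Gra}. Consequently $H^{s,(2,1)}(\Omega)\hookrightarrow H^s(\Omega)$.
\end{itemize}
The last two serve only to pass from \eqref{introMain} to \eqref{original}.

\begin{definition}
The \emph{form norm} of $V\in L^2(\Omega)$ is
\[
[V]=\sup\Big\{\Big|\int_\Omega Vfg\,dx\Big| \;\Big|\; \norm f_{H^1}\le1,\ \norm g_{H^1}\le1\Big\}.
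\]
\end{definition}
By (a) we have $[V]\le C\norm V_2$. In particular $k\mapsto[e^{-ik\cdot x}V]$ is continuous.

\subsection{The Cauchy operator}
For $h\in L^1(\Omega)$ and $z\in\Omega$ let
\[
\Ca h(z)=\frac1\pi\int_\Omega\frac{h(y)}{z-y}\,dy,\qquad
\Cab h(z)=\frac1\pi\int_\Omega\frac{h(y)}{\overline z-\overline y}\,dy,
\]
where $dy$ is area measure. Then $\db\Ca h=\partial\Cab h=h$ as distributions in $\Omega$. Both operators are bounded from $L^2(\Omega)$ to $H^1$. This is Young's inequality together with the $L^2$ boundedness of the Beurling transform, see \cite[ch.~4]{AIM}.

\begin{lemma}\label{cauchyForm}
If $V\in L^2(\Omega)$ and $f\in H^1$, then $\norm{\Cab(Vf)}_{L^2(\Omega)}\le C[V]\norm f_{H^1}$. The same holds for $\Ca$.
\end{lemma}
\begin{proof}
Let $h\in L^2(\Omega)$. The kernel is odd, so
\[
\Big|\int_\Omega h\,\Cab(Vf)\,dx\Big|=\Big|\int_\Omega Vf\,\Cab h\,dx\Big|\le[V]\norm f_{H^1}\norm{\Cab h}_{H^1}\le C[V]\norm f_{H^1}\norm h_2 .
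\]
Fubini's theorem applies because $Vf\in L^{4/3}(\Omega)$, while $\abs z^{-1}*\abs h\in L^4(\Omega)$ by Young's inequality. The claim follows by duality.
\end{proof}

\section{Using Plancherel's theorem}

\subsection{The main term}
The first lemma says that $F$ cannot concentrate on a set whose measure is under control. It is the only place where the quadratic part of the phase plays a role.

\begin{lemma}\label{spreading}
Let $Q\in L^2(\Omega)$, $\lambda\ge1$ and $A\ge1$. Put $\tau=A\lambda$, $N=A^2\lambda$ and $F=\F(e^{i\tau x_1x_2}Q)$. Then every set $B\subset\R^2$ of finite measure $\abs B$ satisfies
\[
\norm F_{L^2(B\cup\{\abs k>N\})}\le\norm{\widehat Q}_{L^2(\abs\xi>\lambda)}+CA^{-1}\big(1+\abs B^{1/2}\big)\norm Q_2 .
\]
\end{lemma}
\begin{proof}
Fix $\chi\in C_0^\infty(\R^2)$ with $0\le\chi\le1$ and $\chi=1$ on the unit disc, and define $P$ by $\widehat P(\xi)=\chi(\xi/\lambda)\widehat Q(\xi)$. Since $Q$ has bounded support, $\widehat Q$ is smooth and $\norm{\nabla\widehat Q}_2\le C\norm Q_2$. Thus $P$ is a Schwartz function, and
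\[
\norm{\widehat P}_1+\norm{\nabla P}_2\le C\lambda\norm Q_2,\qquad \norm{\,\abs xP}_2=\norm{\nabla\widehat P}_2\le C\norm Q_2 .
\]
Let $G=\F(e^{i\tau x_1x_2}P)$. Then $\norm{F-G}_2=\norm{Q-P}_2\le\norm{\widehat Q}_{L^2(\abs\xi>\lambda)}$, so it remains to estimate $G$. For large $k$,
\[
\norm G_{L^2(\abs k>N)}\le\frac{\norm{\nabla(e^{i\tau x_1x_2}P)}_2}N\le\frac{C(\tau+\lambda)}N\norm Q_2\le CA^{-1}\norm Q_2 .
\]
For the set $B$ we use the usual dispersive bound, which is immediate for this phase. Integrating first in $x_2$ and applying Fourier inversion in the first variable gives
\[
G(k)=\frac1{2\pi}\iint e^{ix_1(\xi_1-k_1)}\,\widehat P(\xi_1,k_2-\tau x_1)\,d\xi_1\,dx_1 .
\]
Hence $\abs{G(k)}\le\tau^{-1}\norm{\widehat P}_1\le CA^{-1}\norm Q_2$, and $\norm G_{L^2(B)}\le CA^{-1}\abs B^{1/2}\norm Q_2$.
\end{proof}

\subsection{Averaging the error term}
All of our errors will be expressed through form norms, and the next lemma is the only estimate for them that we need.

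\begin{lemma}\label{averaging}
For every $V\in L^2(\Omega)$,
\[
\Big(\int_{\R^2}[e^{-ik\cdot x}V]^3\,dk\Big)^{1/3}\le C\norm V_2 .
\]
\end{lemma}
\begin{proof}
Let $w(\xi)=(1+\abs\xi^2)^{-1}$. For Schwartz functions $f$ and $g$,
\[
\int e^{-ik\cdot x}Vfg\,dx=\frac1{2\pi}\iint\widehat V(k-\xi-\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta .
\]
By the Cauchy-Schwarz inequality the square of its modulus is at most
\[
\norm f_{H^1(\R^2)}^2\norm g_{H^1(\R^2)}^2\iint\abs{\widehat V(k-\xi-\eta)}^2w(\xi)w(\eta)\,d\xi\,d\eta .
\]
By density and (a), this shows that $[e^{-ik\cdot x}V]^2\le C\,(w*w*\abs{\widehat V}^2)(k)$. Since $w\in L^{6/5}(\R^2)$, Young's inequality gives
\[
\norm{w*w*\abs{\widehat V}^2}_{3/2}\le\norm w_{6/5}^2\,\norm{\widehat V}_2^2=C\norm V_2^2 .\qedhere
\]
\end{proof}

\section{Bukhgeim type solutions}

\subsection{Existence for a small form norm}
Identify $k$ with $k_1+ik_2$. The phase \eqref{phase} then splits as
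\[
\psi=\Phi+\overline\Phi,\qquad\Phi(z)=\frac\tau{4i}z^2-\frac12\overline kz .
\]

\begin{lemma}\label{solutions}
There is $\varepsilon_0\in(0,1]$, depending only on $\Omega$, with the following property. If $q\in L^2(\Omega)$ and $[e^{i\psi}q]\le\varepsilon_0$, then $\Delta u+qu=0$ has solutions $e^{i\Phi}(1+r)$ and $e^{i\overline\Phi}(1+\tilde r)$ in $\Omega$ such that
\[
\norm r_{H^1}+\norm{\tilde r}_{H^1}\le C[e^{i\psi}q].
\]
\end{lemma}
\begin{proof}
Let $V=e^{i\psi}q$ and
\[
Tf=-\tfrac14\Ca\big(e^{-i\psi}\Cab(Vf)\big).
\]
We have $\abs{e^{-i\psi}}=1$ and $\Ca:L^2(\Omega)\to H^1$, so lemma \ref{cauchyForm} gives $\norm T_{H^1\to H^1}\le C[V]$. Choose $\varepsilon_0$ so that this is at most $\frac12$. Then $r=\sum_{n\ge1}T^n1$ satisfies $\norm r_{H^1}\le C[V]$, and $f=1+r$ solves $f=1+Tf$. Put $u=e^{i\Phi}f$. Since $\Phi$ is holomorphic,
\[
4\db u=-e^{-i\overline\Phi}\,\Cab(Vf),\qquad\Delta u=4\partial\db u=-e^{-i\overline\Phi}Vf=-qu .
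\]
For the second solution, interchange $\Phi$ with $\overline\Phi$, $\Ca$ with $\Cab$, and $\partial$ with $\db$. This leaves $\psi$ and $V$ unchanged.
\end{proof}

\section{The inverse problem}

\subsection{Cauchy data}
\begin{definition}\label{dDef}
For $q_1,q_2\in L^2(\Omega)$ the \emph{distance between the Cauchy data} is
\[
d=d(C_{q_1},C_{q_2})=\sup\Big|\int_\Omega u_1(q_1-q_2)u_2\,dx\Big|,
\]
where $u_j$ ranges over the solutions of $\Delta u_j+q_ju_j=0$ in $\Omega$ with $\norm{u_j}_{H^1}=1$.
\end{definition}

\begin{remark}
Green's formula turns the integral into a pairing of the Cauchy data of $u_1$ and $u_2$. It follows that $d=0$ if $C_{q_1}=C_{q_2}$, and that $d\le C\norm{\Lambda_{q_1}-\Lambda_{q_2}}_{H^{1/2}\to H^{-1/2}}$ when the Dirichlet-Neumann maps exist. This is Alessandrini's identity \cite{Ale}. Our proof uses only the definition of $d$.
\end{remark}

\subsection{Uniqueness and stability}
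We first prove \eqref{introMain}.

\begin{theorem}\label{mainL2}
Let $\Omega\subset\C$ be a bounded Lipschitz domain and $M>0$. There is $K=K(\Omega,M)>0$ such that, whenever $\norm{q_j}_{L^2(\Omega)}\le M$ and $\lambda\ge1$, the difference $Q=q_1-q_2$ satisfies
\[
\norm Q_2\le e^{K\lambda}d+2\norm{\widehat Q}_{L^2(\abs\xi>\lambda)} .
\]
\end{theorem}
\begin{proof}
Let $\varepsilon\in(0,\varepsilon_0]$ and $A\ge1$ be parameters to be chosen at the end. Put $\tau=A\lambda$ and $N=A^2\lambda$, take $\psi$ and $F$ as in \eqref{phase}, and write
\[
a(k)=[e^{i\psi}q_1]+[e^{i\psi}q_2],\qquad b(k)=[e^{i\psi}Q].
\]
Apply lemma \ref{averaging} to $e^{i\tau x_1x_2}q_j$ and $e^{i\tau x_1x_2}Q$. It gives
\begin{equation}\label{L3}
\norm a_3\le CM,\qquad\norm b_3\le C\norm Q_2 ,
\end{equation}
with $C$ independent of $\tau$. By Chebyshev's inequality the set $B=\{k\mid a(k)>\varepsilon\}$ has measure $\abs B\le C(M/\varepsilon)^3$. Let $E=\{\abs k\le N\}\setminus B$.

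For $k\in E$, lemma \ref{solutions} provides solutions $u_1=e^{i\Phi}(1+r_1)$ and $u_2=e^{i\overline\Phi}(1+r_2)$ for $q_1$ and $q_2$, with $\norm{r_j}_{H^1}\le Ca(k)\le C$. As $\tau,\abs k\le N$, we have $\abs\Phi+\abs{\nabla\Phi}\le CN$ on $\Omega$, and so $\norm{u_j}_{H^1}\le e^{CN}$. Multiplying out $u_1u_2$ gives
\[
2\pi F(k)=\int_\Omega u_1Qu_2\,dx-\int_\Omega e^{i\psi}Q\,\big(r_1(1+r_2)+r_2\cdot1\big)\,dx .
\]
The definitions of $d$ and of the form norm now yield
\begin{equation}\label{pointwise}
\abs{F(k)}\le e^{CN}d+Ca(k)b(k),\qquad k\in E .
\end{equation}
Since $a\le\varepsilon$ on $E$, H\"older's inequality and \eqref{L3} give
\[
\int_Ea^2b^2\,dk\le\varepsilon\norm a_3\norm b_3^2\le C\varepsilon M\norm Q_2^2 .
\]
Take the $L^2(E)$ norm in \eqref{pointwise}, absorbing the factor $\abs E^{1/2}\le2N$ into the exponential. On the complement of $E$ use lemma \ref{spreading}. By Plancherel's theorem,
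\begin{multline*}
\norm Q_2=\norm F_2\le e^{CN}d+\norm{\widehat Q}_{L^2(\abs\xi>\lambda)}\\
+C\Big((\varepsilon M)^{1/2}+A^{-1}\big(1+(M/\varepsilon)^{3/2}\big)\Big)\norm Q_2 .
\end{multline*}
Choose first $\varepsilon$ and then $A$, both depending only on $\Omega$ and $M$, so that the last line is at most $\frac12\norm Q_2$. Moving it to the left proves the claim with $K=CA^2+1$.
\end{proof}

\begin{remark}
The set $B$ varies with $\tau$, but the bound for its measure does not. This is why $A$ can be chosen after $\varepsilon$. Note also that \eqref{pointwise} no longer involves the solutions, so their dependence on $k$ never has to be examined.
\end{remark}

\begin{theorem}\label{mainHs}
Let $\Omega\subset\C$ be a bounded Lipschitz domain, $M>0$ and $0<s<\frac12$. If $\norm{q_j}_{H^s(\Omega)}\le M$ and $d<1$, then
\begin{equation}\label{sharp}
\norm{q_1-q_2}_{L^2(\Omega)}\le C_{\Omega,M,s}\big(1+\ln d^{-1}\big)^{-s}.
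\end{equation}
Moreover \eqref{original} holds whenever $\norm{q_j}_{H^{s,(2,1)}(\Omega)}\le M$ and $d<1$.
\end{theorem}
\begin{proof}
By (b) we have $\norm{\widehat Q}_{L^2(\abs\xi>\lambda)}\le\lambda^{-s}\norm Q_{H^s(\R^2)}\le C_{\Omega,s}M\lambda^{-s}$. Hence theorem \ref{mainL2} gives
\[
\norm Q_2\le e^{K\lambda}d+C_{\Omega,s}M\lambda^{-s},\qquad\lambda\ge1 .
\]
If $d=0$, let $\lambda\to\infty$. Otherwise put $L=\ln d^{-1}>0$. If $L\ge2K$, the choice $\lambda=L/(2K)$ gives
\[
\norm Q_2\le e^{-L/2}+C_{\Omega,M,s}L^{-s}\le C_{\Omega,M,s}(1+L)^{-s}.
\]
If $L<2K$, then \eqref{sharp} follows from $\norm Q_2\le2M$. Finally, \eqref{original} follows from \eqref{sharp}, the embeddings (c), and the inequality $(1+L)^{-s}\le L^{-s/4}$.
\end{proof}

\begin{remark}
The theorem also covers the classes $H^{s,p}(\Omega)$ with $s>0$ and $p>2$ that are mentioned in \cite{Bla}, because they embed into $H^t(\Omega)$ for $0<t<\min(s,\frac12)$. Letting $\lambda\to\infty$ in theorem \ref{mainL2} gives uniqueness for all $L^2$ potentials.
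\end{remark}

\section{Future work}
Nothing in this section is needed for the proofs above.

\subsection{Real potentials}
For complex potentials the exponent in \eqref{sharp} cannot be increased. This is shown by the following example, which is in essence Mandache's \cite{Man}. Let $\Omega$ be the unit disc, $q_2=0$ and $q_1=n^{-s}\phi(\abs z)e^{in\theta}$, where $n$ is a positive integer and $0\not\equiv\phi\in C_0^\infty(\frac14,\frac12)$ satisfies $\abs\phi\le1$. Then $q_1$ is bounded in $H^s$ uniformly in $n$, and $\norm{q_1}_2=cn^{-s}$.

The inverse $S$ of the Dirichlet operator $-\Delta$ preserves angular modes and has norm less than $\frac12$ on $L^2$. If $u_1,u_2$ are as in definition \ref{dDef}, then $u_2$ and $h=u_1-S(q_1u_1)$ are harmonic with $L^2$ norms at most $2$, and
\[
\int_\Omega u_1q_1u_2\,dx=\sum_{l\ge0}\int_\Omega u_2\,q_1(Sq_1)^lh\,dx .
\]
The right-hand side is a bilinear form in $(h,u_2)$, bounded on $L^2(\abs z<\frac12)$ uniformly in $n$. It vanishes when both arguments contain only modes $e^{ij\theta}$ with $\abs j<n/2$. The remaining parts of $h$ and $u_2$ are $O(2^{-n/2})$ in $L^2(\abs z<\frac12)$. Hence $d\le C2^{-n/2}$, and an estimate like \eqref{sharp} with exponent $t>0$ forces $t\le s$. We do not know whether the exponent $s$ is also optimal among real potentials.

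\subsection{Less integrable potentials}
Our proof is tied to $L^2$ through Plancherel's theorem. In view of \cite{CW,Fei}, it would be interesting to find an equally short argument, with a quantitative conclusion, for potentials in $L^p$ with $1<p<2$.

\end{document}
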